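# On Chevalley restriction theorem for θ-groups and several summands

Claude

*Autonomous unpublished manuscript*

## §0. Introduction

Fix an automorphism $\theta$ of order $m$ of a complex semisimple Lie algebra $\mathfrak g$, and let $\mathfrak g=\bigoplus\mathfrak g_i$ be the associated $\mathbb Z/m$-grading. Put $\mathfrak k=\mathfrak g_0$ and $V=\mathfrak g_1$. The connected group $K$ with Lie algebra $\mathfrak k$, acting on $V$, is called a *θ-group*. Choose a Cartan subspace $\mathfrak c\subset V$, put $W=N_K(\mathfrak c)/Z_K(\mathfrak c)$, and consider the restriction maps
$$\psi_n:\ \mathbb C[V^n]^K\to\mathbb C[\mathfrak c^n]^W .$$
Vinberg [Vi] proved that $W$ is a complex reflection group and that $\psi_1$ is an isomorphism. The case $m=1$ is the adjoint representation, and $m=2$ gives the isotropy representations of symmetric spaces.

Joseph [J] proved that $\psi_2$ is surjective for $m=1$. Tevelev [Te] proved it for $m=2$, involutions of maximal rank having been treated in [Pa]. For classical algebras with $m\le2$, explicit generators handle every $n$ [Hu, NP]. Finer results on commuting schemes are in [CN, SXX, NP] and, for two commuting elements of any reductive algebra, in [SY].

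Tevelev also remarks, without proof, that his theorem holds for any number of summands, and he asks whether it extends to θ-groups. The question is repeated in [BLNS, Question 9.20]. The preprint [Ka] asserts surjectivity for all polar representations and all $n$. Its argument assumes that restriction is injective on the algebra generated by polarizations, which already fails for $\mathfrak{sl}_2$. We show that the correct bound is three summands, and that exactly three θ-groups in the range below fail beyond it.

Call $(\mathfrak g,\theta)$ *exceptional* if $\mathfrak g$ is an exceptional simple algebra, or if $\mathfrak g=\mathfrak{so}_8$ and $\theta$ induces triality.

**Theorem.** *Let $\mathfrak g$ be simple. If $(\mathfrak g,\theta)$ is exceptional with $m\ge3$ and $\dim\mathfrak c=2$, assume that $\mathfrak k$ is semisimple.*

(i) *The map $\psi_n$ is surjective for $n\le3$.*

(ii) *For $n\ge4$ it is surjective except in the following three cases, in each of which $\mathfrak g=E_8$ and $\psi_n$ is not surjective:*

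- (a) $m=1$;
- (b) $m=3$, *with $SL_9$ acting on $\Lambda^3\mathbb C^9$;*
- (c) $m=4$, *with $SL_4\times Spin_{10}$ acting on $\mathbb C^4\otimes\mathbb C^{16}$.*

A θ-group of a semisimple algebra is a product of θ-groups of simple ones. Surjectivity also passes from $K$ to its finite extensions, by averaging. So in the setting of [Te] the answer is complete.

**Corollary.** *For every involution of a semisimple Lie algebra, $\psi_3$ is surjective. For $n\ge4$, the map $\psi_n$ is surjective if and only if the involution does not interchange two simple ideals of type $E_8$.*

Cases (b) and (c) answer Tevelev's question negatively for four summands. The invariants that fail to lift are powers of the determinant on $\mathfrak c^4$. The hypothesis of the Theorem excludes finitely many gradings of rank two, which we do not settle. For each of them the problem for all $n$ reduces to $n=2$.

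In §1 we pass to the annihilator of the image, as Joseph and Tevelev do. In §2 we treat the adjoint representation of $E_8$, which is the hardest case. In §3 we finish the proof of surjectivity, and in §4 we prove non-surjectivity in (a)–(c).

## §1. The annihilator of the image

Regard elements of $S(\mathfrak c^n)$ as polynomials in $n$ vector variables ranging over $\mathfrak c^*$. We add new variables whenever convenient. The irreducible $GL_n$-constituents are labelled by Young diagrams, which we call *shapes*. A shape has at most $\min(n,\dim\mathfrak c)$ rows.

Write $a\equiv0$ if an element $a$ of a $K$-module is killed by the Reynolds operator $\rho$. Equivariant linear maps preserve this property. Put
$$N=\{t\in S(\mathfrak c^n)^W : t\equiv0\}.$$
This is the annihilator of the image of $\psi_n$. Hence $\psi_n$ is surjective if and only if $N$ contains no shape with at most $n$ rows. In particular, $N=0$ if $\dim\mathfrak c\le1$.

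For a monomial $\phi$ in $n$ letters and $\gamma\in\mathfrak c^*$, put $\phi(\gamma)=\phi(\gamma(x_1),\dots,\gamma(x_n))$. Let $\phi(\mathrm{ad})$ be the corresponding product of the operators $\mathrm{ad}\,x_i$, taken in some order. Recall that the invariants of $G(l,1,r)$ in several variables are generated by the power sums $\sum_j\phi(e_j)$ with $l\mid\deg\phi$, where the $e_j$ are the coordinates.

**Lemma 1.1.** (i) *If $K\subset K'$ and $V\subset V'$ are two θ-groups with the same $\mathfrak c$ and $W$, then $N\subset N'$.*

(ii) *We have $N=0$ if $W$ is symmetric, dihedral or $G(l,1,r)$, and also if $(\mathfrak g,\theta)$ is not exceptional.*

*Proof.* Part (i) is clear. For the groups listed in (ii), the invariants are generated by polarizations (see [Hu] for dihedral groups), and these lift by Vinberg's theorem.

By [Vi, §7], the only other classical case is $W=G(2l,2,r)$. There $(e_1\cdots e_r)^l$ is the determinant or Pfaffian of a block of the matrix $x^l$. On $\mathfrak c$ this block is diagonal, or $2\times2$-block diagonal, with entries $e_j^l$. The invariants are spanned by those of $G(2l,1,r)$ and by the sums $\sum_{\sigma\in S_r}\prod_j\phi_j(e_{\sigma j})$ with $\deg\phi_j\equiv l\pmod{2l}$. These sums lift to the mixed determinants, or mixed Pfaffians of the skew parts, of the same blocks of the matrices $\phi_j(x_1,\dots,x_n)$. ∎

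**Lemma 1.2.** *Let $z\in\mathfrak c$. Suppose that the derived algebra of its centralizer has the stabilizer $W_z$ as its little Weyl group, and has nonzero annihilator. Then $N$ contains shapes with arbitrarily long first row and boundedly many other boxes.*

*Proof.* Take $t\ne0$ in that annihilator. Then $t\,z(y)^j\equiv0$, so $t_j=\sum_w w(t\,z(y)^j)$ lies in $N$. Using an invariant Hermitian product, specialize $y$ to obtain $\sum_w\langle wz,z\rangle^j\,wt$. The coefficient of $\langle z,z\rangle^j$ here is $|W_z|\,t$. Hence $t_j\neq0$ for infinitely many $j$. ∎

**Lemma 1.3.** *Let $M\subset K$ fix $\mathfrak c$ pointwise. Let $U$ be a $K$-module which is a sum of lines with distinct $M$-characters, permuted transitively by elements of $N_K(\mathfrak c)$. Covariants $V^n\to\operatorname{End}U$ are diagonal on $\mathfrak c^n$, and their eigenvalues on a fixed line form an algebra $E$. Then $N$ is orthogonal to $E$. In particular, $N=0$ if $E$ contains the invariants of a subgroup of $W$.*

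*Proof.* The trace of a covariant restricts to $\dim U$ times the $W$-average of its eigenvalue. ∎

## §2. Surjectivity of $\psi_3$ for $E_8$

Here $m=1$, $\mathfrak g=E_8$, and $\mathfrak c=\mathfrak h\simeq\mathfrak h^*$. Roots have square length $2$.

The symbol $\partial_\gamma^j$ denotes a product of $j$ derivatives in the direction $\gamma$, taken in any of the vector variables. Within one formula the same choice is made for all $\gamma$. The *order* $o_\gamma(t)$ is the largest $j$ for which some $\partial^j_\gamma t$ is nonzero. Similarly, $f(\partial)$ denotes any polarization of $f$ acting by differentiation, and $\Delta$ any polarized Laplacian. We call $t$ *harmonic* if all $\Delta t$ vanish. Note that $\Delta N\subset N$.

The group $W$ has no basic invariants of degrees $3,\dots,7$. So summing a form of degree at most $6$ over the roots amounts to integrating it over the sphere. We call this the *design property*. Orbits of $W(E_7)$ have the same property in degrees at most $4$.

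Fix a root $\alpha$ and put $\mathfrak h_7=\alpha^\perp$. The other roots, apart from $-\alpha$, are the $126$ roots $\beta$ of $E_7$ and the vectors $\mu\pm\alpha/2$, where $\mu$ runs over the $56$ minuscule weights. Since $(\mu,\mu')\in\{\pm\frac32,\pm\frac12\}$, Gram matrices show that the $28$ squares $\mu^2$ are linearly independent. So are the $28$ cubes $\mu^3$, taking one from each pair $\pm\mu$.

Fix also a root $\beta$, and let $e_1,\dots,e_6$ be the standard coordinates of the system $D_6$ in $\mathfrak h_6=\{\alpha,\beta\}^\perp$. The weights $\mu$ are $\pm e_i\pm\beta/2$ and the $32$ half-spin weights. With $p_j=\sum e_i^j$ and $\mathrm{Pf}=e_1\cdots e_6$, we have
$$f:=\sum_\mu\mu^6\Big|_{\mathfrak h_6}=12p_6+360\,\mathrm{Pf}-15p_2p_4+\tfrac{15}2p_2^3 .$$

Let $u$ be a $W(E_7)$-invariant polynomial on $\mathfrak h_7^n$. Extend it to $\mathfrak h^n$ by orthogonal projection, and put $u_{w\alpha}=wu$. Using two new variables, define
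$$\hat u=\sum_\gamma\gamma(y)\gamma(y')\,u_\gamma,\qquad \mathcal U=\{u:\hat u=0\},$$
where $\gamma$ runs over all roots.

**Lemma 2.1.** *If $t\in N$, $k=o_\alpha(t)>0$ and $u=\partial_\alpha^kt$, then $\hat u\in N$.*

*Proof.* The order $k$ is even. Contract $t$ with the product of $k$ operators $\mathrm{ad}$, which takes values in $\operatorname{End}\mathfrak g=\mathfrak g\otimes\mathfrak g$. We get $\sum_\gamma Y_\gamma\otimes Y_{-\gamma}\otimes u_\gamma\equiv0$, where the $Y_{\pm\gamma}$ are dual root vectors. The root subgroup $SL_2(\gamma)$ fixes $u_\gamma$. Under this subgroup $Y_\gamma\otimes Y_{-\gamma}$ has the same average as $\frac12\gamma\otimes\gamma$. ∎

If a $W$-equivariant linear operation sends $u\in\mathcal U$ to a polynomial depending only on $\mathfrak h_7$, then the result lies in $\mathcal U$. In particular, $\Delta\,\mathcal U\subset\mathcal U$. We need one more operation.

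**Lemma 2.2.** (i) *If $u\in\mathcal U$, then $u'=\sum_\mu\mu(y)\,\partial_\mu^5u$ lies in $\mathcal U$.*

(ii) *Let $v$ be a $W(D_6)$-invariant on $\mathfrak h_6^n$ which is odd in each coordinate, and let $v_\beta$ be its $W(E_7)$-translates. If $\sum_\beta\beta(y)\beta(y')v_\beta=0$, then $v=0$.*

*Proof.* (i) Write $\hat u$ with new variables $y_0,y_3$. Apply $\sum_\gamma\gamma(y_1)\gamma(y_2)\,\partial_{\gamma,y_0}\partial_\gamma^5$, where $\partial_{\gamma,y_0}$ acts on $y_0$. The result is $T_1+T_2=0$, where $T_i$ is the sum of the $W$-translates of $u'(y_i)\prod_{j\ne i}\alpha(y_j)$, with $j\in\{1,2,3\}$. By symmetry $T_1+T_3=T_2+T_3=0$. Hence $T_1=0$.

(ii) The same computation with $\sum_\mu\mu(y_1)\mu(y_2)\,\partial_{\mu,y_0}\partial_\mu^3$ shows that $\sum_ie_i(y)\,\partial_{e_i}^3v$ also satisfies the hypothesis. So a counterexample of least degree is linear in each coordinate, and is a combination of polarizations of $\mathrm{Pf}$. Such a $v$ pairs nontrivially with a polarization of $f$, so $\sum v_\beta\ne0$. But this sum is a multiple of the trace of the given identity. ∎

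**Proposition 2.3.** (i) *Every $u\in\mathcal U$ has $o_\gamma(u)\le4$ for all roots $\gamma$.*

(ii) *The harmonic elements of $\mathcal U$, if there are any, form one irreducible $GL_n$-module of shape $(4,4,4)$. Its highest weight vector $g$ satisfies $g(\beta,e_1,e_2)\ne0$.*

We call the elements of this module *copies of $g$*. The polynomial $g$ depends only on the wedge product of its arguments. So $g(\gamma,\cdot,\cdot)\neq0$ for $\gamma=\beta$ and for $\gamma=\mu$. The copies of a given degree in one variable form an irreducible module in the remaining variables. This gives:

$(*)$ *If a nonzero copy $X$ has degree $j$ in $y$, and $\gamma$ is $\beta$ or $\mu$, then $X|_{y=\gamma}$ is nonzero and has order $4-j$ along $\gamma$.*

*Proof of the Proposition.* We use induction on the degree. Let $u\in\mathcal U$ be nonzero and homogeneous. Put $k=o_\beta(u)$, which is even, and $\ell=o_\mu(u)$.

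For $x\in\mathfrak h_7^n$ and $\xi\in\mathbb C^n$ we have
$$u_{\mu+\alpha/2}(x+\alpha\xi)=u\bigl(x+\mu\cdot(\xi-\mu(x))\bigr)=:u^\mu,\qquad u_\beta(x+\alpha\xi)=u(\sigma x^\circ+\beta\xi).$$
Here $x^\circ$ is the projection of $x$ to $\mathfrak h_6^n$, and $\sigma$ changes the sign of $e_1$. The components of $\hat u=0$ are
$$\sum_\mu u^\mu=-4u,\tag1$$
$$\sum_\mu\mu(y)\,u^\mu=0,\tag2$$
$$\sum_\beta\beta(y)^2u_\beta+2\sum_\mu\mu(y)^2u^\mu=0.\tag3$$

*Step 1. We have $\ell\le k+1$, and $\ell\le k$ if $k\ge4$.*

All degrees from $0$ to $\ell$ in $\xi$ occur in $u^\mu$, and $u^{-\mu}$ is obtained from $u^\mu$ by $\xi\mapsto-\xi$. By (3) and the independence of the squares, the even part of $u^\mu$ has degree at most $k$ in $\xi$. Hence $\ell\le k+1$.

Suppose that $\ell=k+1\ge5$. The leading term of (2) gives $\sum\mu(y)\partial_\mu^\ell u=0$. Therefore
$$X=\sum_\gamma\gamma(y)^3\partial_\gamma^\ell u=2\sum_\mu\mu(y)^3\partial_\mu^\ell u$$
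lies in $\mathcal U$. It is nonzero because the cubes are independent. It is harmonic, because $\partial_\mu^\ell\Delta u=0$ by induction, $\partial_\mu^{\ell+1}u=0$, and $\sum\mu(y)\partial^\ell_\mu u=0$. So $X$ is a copy of $g$. But $(\mu,\beta)^3=(\mu,\beta)$, so $X|_{y=\beta}=0$, contrary to $(*)$.

From now on put $v=\partial_\beta^ku=v^++v^-$, where $v^\pm$ are even and odd under $\sigma$. Put also $v_\mu=\partial_\mu^ku$.

*Step 2. If $k\ge6$, then $v$ is killed by $p_2(\partial)$, by $p_4(\partial)$ and by all $(\partial f/\partial e_i)(\partial)$.*

By induction, $\Delta u$ and $u'$ have order at most $4$ along $\beta$. The equations $\partial_\beta^k\Delta u=0$ and $\partial_\beta^ku'|_{y=e_i}=0$ give the first and third assertions.

For $\xi\in\mathbb C^n$, write $\partial_{\gamma,\xi}$ for the corresponding linear combination of the $n$ derivatives along $\gamma$. Put $T(\xi,\eta)=\sum_i\partial_{e_i,\eta}^4\,\partial_{\beta,\xi}^ku$. The equation $\partial_\beta^{k-1}u'|_{y=\beta}=0$ says that the polarization operator $\eta\cdot\partial/\partial\xi$ kills $T$. Since $k>4$, it follows that $T=0$.

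*Step 3. We have $v^-=0$ if $k\ge6$, and also if $k=4$ and $u$ is harmonic.*

The terms of degree $k$ in $\xi$ in (1) and (3) give
$$\sum_\mu v_\mu=0,\qquad \sum_\beta\beta(y)^2(v^+-v^-)_\beta+2\sum_\mu\mu(y)^2v_\mu=0.\tag4$$
Hence
$$X=\sum_\gamma\gamma(y)^2\partial_\gamma^ku=2\sum_\beta\beta(y)^2v^-_\beta$$
lies in $\mathcal U$. By Lemma 2.2(ii) it suffices to show that $X=0$. For $k=4$ this follows from the design property.

Let $k\ge6$ and $X\ne0$. All Laplacians of $X$ vanish, except possibly the one in $y$. So $X$, or its Laplacian in $y$, is a nonzero copy of $g$. In the original variables this copy has shape $(4,4,2)$ or $(4,4,4)$, respectively. Project $v$, $v_\mu$ and $X$ to that shape.

Now $v^+$ is a $W(B_6)$-invariant of degree at most $12$ killed by $p_2(\partial)$ and $p_4(\partial)$. It can therefore pair only with products of at most two power sums, whose shapes have at most two rows. Thus $v^+=0$, and (4) gives $X=4\sum\mu(y)^2v_\mu$. The Laplacian of $X$ in $y$ vanishes by (4), so $X$ is a copy of $g$. But $X|_{y=\mu}=16v_\mu$ has order $0$ along $\mu$, contrary to $(*)$.

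*Step 4. Proof of* (i).

Suppose that $k\ge6$. Modulo $p_2$ and $p_4$ we have $\partial f/\partial e_i=72e_i^5+360\prod_{j\ne i}e_j$. Since $v=v^+$, these two terms send $v$ to polynomials of different parities. So $\partial_{e_i}^5v=0$. Then all power sums kill $v$, and $v$ is a constant. Taking the trace in (4) gives $v=0$, a contradiction. Hence $k\le4$, and $\ell\le4$ by Step 1.

*Step 5. A nonzero harmonic $u\in\mathcal U$ has $k=4$ and does not have shape $(4,4)$.*

We may assume that $u$ has a single shape, with $e$ boxes whose contents are denoted by $c$. Normalize $\langle u,u\rangle=1$ for the standard Hermitian product. For a real direction $z$, let $D_z$ be the operator measuring the degree along $z$, and put
$$M_j(z)=\langle D_z(D_z-1)\cdots(D_z-j+1)u,\,u\rangle .$$
On unit vectors this is a form of degree $2j$ in $z$. Since $u$ is harmonic, its mean $\overline M_j$ over the sphere of $\mathfrak h_7$ involves only permutations of tensor factors. The sums of all transpositions and of all $3$-cycles act by $\sum c$ and $\sum c^2-\binom e2$. Hence
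$$\overline M_1=\frac e7,\qquad \overline M_2=\frac{e(e-1)+2\sum c}{63},\qquad \overline M_3=\frac{e(e-1)(e-5)+6(e-2)\sum c+6\sum c^2}{693}.$$
The design properties give $M_j(\beta)=M_j(\mu)=\overline M_j$ for $j\le2$, and $8M_3(\beta)+3M_3(\mu)=11\overline M_3$.

The eigenvalues of $D_\beta$ occurring in $u$ are even. So $k\le2$ is equivalent to $\overline M_1=\overline M_2$, and this equality holds for the shape $(4,4)$. It remains to exclude $k\le2$.

In that case $G(s)=\langle s^{D_\mu}u,u\rangle$ has degree at most $3$, by Step 1. The constant term in $\xi$ of (1) gives $G(-\frac12)=-\frac1{14}$. The linear term of (2) gives $G'(-\frac12)=0$. Together with $G(1)=1$ and $G'(1)=G''(1)$, these conditions force $G'(1)=\frac{12}7$ and $G'''=\frac{16}{21}$. Thus $e=12$ and $\sum c=-12$, so $\overline M_3\ge\frac{204}{693}$. On the other hand $M_3(\beta)=0$, so $\overline M_3=\frac3{11}\cdot\frac{16}{21}=\frac{144}{693}$. This is a contradiction.

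*Step 6. Proof of* (ii).

Let $u$ be harmonic, so that $k=4$ and $v=v^+$. From $\partial_{e_i\pm\beta/2}^5u=0$ we obtain
$$\partial_{e_i}^5v=0,\qquad \partial_{e_i,\eta}^4\,\partial_{\beta,\eta}\,\partial_{\beta,\xi}^3u=0 .$$
By the first equation and harmonicity, $v$ can pair only with products of polarizations of $p_4$. So $\deg u=4q+4$. By Step 5, $u$ is determined by the part $F$ of $u(\beta\xi+\sum_{i\le q}e_i\eta_i)$ that has degree $4$ in each of $\xi,\eta_1,\dots,\eta_q$.

By the second equation, $F$ is $SL_2$-invariant in each pair $(\xi,\eta_i)$, hence $SL_{q+1}$-invariant. Thus the harmonic elements of $\mathcal U$ of this degree form one irreducible module of shape $(4^{q+1})$. Harmonicity in dimension $7$ forces $q\le2$. The case $q=0$ is impossible because $W(E_7)$ has no harmonic quartic invariant, and $q=1$ is excluded by Step 5. ∎

**Lemma 2.4.** *The harmonic $W$-invariants of positive degree with $o_\alpha\le4$ form one irreducible $GL_n$-module, of shape $(4^4)$. Its highest weight vector $P$ does not vanish on a basis of the span of a subsystem $D_4$.*

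*Proof.* Let $t$ be such an invariant. If $o_\alpha(t)\le2$, the design property applied to $\sum_\gamma\|\partial_\gamma^3t\|^2$ shows that $\partial_z^3t=0$ for all $z$. Then $t$ has at most two columns, so it comes from modules $\Lambda^p\mathfrak h\otimes\Lambda^q\mathfrak h$. The $\Lambda^p\mathfrak h$ are irreducible and distinct by Steinberg's theorem. So $t$ is $O(8)$-invariant, and being harmonic it is zero.

Hence $t$ is determined by the polynomials $u=\partial_\alpha^4t$. They are harmonic, and $\hat u=0$ by the design property, so they are copies of $g$. Thus $t$ is determined by the part of $t(\sum\gamma_i\eta_i)$ of degree $(4,4,4,4)$, where $(\gamma_0,\dots,\gamma_3)=(\alpha,\beta,e_1+e_2,e_1-e_2)$. This part is $SL_3$-invariant in $\eta_1,\eta_2,\eta_3$. Since $W(D_4)$ permutes the four lines $\mathbb C\gamma_i$ transitively, it is $SL_4$-invariant.

The existence of $P$ is known. It is obtained by triality from the harmonic invariant of degree $8$; see [CL, §5.4]. ∎

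**Proposition 2.5.** *Every $t\in N$ has $o_\alpha(t)\le4$.*

*Proof.* Take a counterexample of least degree, and put $k=o_\alpha(t)\ge6$ and $u=\partial_\alpha^kt$. By minimality $u$ is harmonic, and $\hat u\in N$ has order at most $4$.

All Laplacians of $\hat u$ vanish, except possibly the one joining its two new variables. So if $\hat u\ne0$, then $\hat u$ or this Laplacian is a nonzero copy of $P$. Then $u$ is harmonic of degree $14$ or $16$, and pairs nontrivially with a copy of $\partial_\alpha^2P$ or of $P$. This is impossible, because the $O(8)$-module generated by $P$ restricts to $O(7)$ with only the harmonic types $(4,4,4)$ and $(4,4,4,1)$. Therefore $u\in\mathcal U$, and $u$ is a copy of $g$.

Consider the edge graph of a triangular prism. Place the form $([\cdot,\cdot],\cdot)$ at its six vertices and contract along the edges, after inserting operators $\phi_i(\mathrm{ad})$ on four of them. This gives an invariant. Its restriction to $\mathfrak h^n$ is a sum over labellings of the edges by weights
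$$\gamma_i,\qquad\gamma_i-\gamma_j,\qquad\gamma_0+\gamma_1-\gamma_i\qquad(1\le i,j\le3),$$
where we make the insertions on the edges labelled $\gamma_0,\dots,\gamma_3$.

Pair this invariant with $t$, taking insertions of degrees $(k,4,4,4)$ or $(k-1,5,4,4)$. Since $\partial_\alpha^kt$ is a copy of $g$, the corresponding parts of $t(\sum\gamma_i\eta_i)$ for $\gamma_0=\alpha$ are
$$g(\gamma_1,\gamma_2,\gamma_3)\,H\qquad\text{and}\qquad\tfrac12(\gamma_0,\gamma_1)\,g(\gamma_1,\gamma_2,\gamma_3)\,\Bigl(\eta_1\cdot\frac{\partial}{\partial\eta_0}\Bigr)H .$$
Here $H\neq0$ has degree $(k,4,4,4)$ in $\eta_0,\dots,\eta_3$. Also $(\eta_1\cdot\partial/\partial\eta_0)H\ne0$, because $k>4$.

Only linearly independent $\gamma_i$ contribute, and then all nine labels are roots. Such labellings form two $W$-orbits. One spans $A_4$ and has $(\gamma_0,\gamma_1)=-1$. The other spans $D_4$ and has $(\gamma_0,\gamma_1)=0$. On each orbit the coefficient is a constant nonzero product of structure constants. So the second choice of degrees shows that $g$ vanishes on the first orbit. The first choice then shows that $g$ vanishes on the second orbit. This contradicts $g(\beta,e_1,e_2)\ne0$. ∎

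A nonzero element of $N$ of least degree in three variables would be harmonic. By Proposition 2.5 and Lemma 2.4 it would have four rows, which is impossible. **So $\psi_3$ is surjective for $E_8$.**

The fifth powers of the roots generate an ideal containing all forms of large degree. So the first rows of the shapes in $N$ are bounded. Lemma 1.2 now gives $N=0$ for the adjoint representations of $E_6$ and $E_7$. Lemma 1.1(i) gives the same for their split involutions.

For the split involution of $E_8$, with $\mathfrak k=\mathfrak{so}_{16}$, the annihilator is contained in the one above and is stable under $\Delta$. So it suffices to show that it does not contain $P$.

The algebra $\mathfrak k$ has the real basis $k_\gamma=Y_\gamma+\theta Y_\gamma$, and $\operatorname{ad}(x)^4k_\gamma=\gamma(x)^4k_\gamma$ for $x\in\mathfrak h$. Contract four such operators using two traces in $\mathbb C^{16}$. We get an invariant whose pairing with $P$ is a nonzero multiple of
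$$\sum\operatorname{tr}(k_{\gamma_1}k_{\gamma_2}k_{\gamma_3}k_{\gamma_4})^2\,P(\gamma_1,\dots,\gamma_4).$$

Invariance under the $2$-torsion of the torus shows that the trace vanishes unless $\frac12\sum\gamma_i$ lies in the root lattice. For independent roots, this makes all the vectors $\frac12\sum\pm\gamma_i$ roots, since their mean square length is $2$. So the $\gamma_i$ are an orthogonal frame in some $D_4$. On all such frames $P$ takes the same nonzero value.

The operator $\operatorname{ad}k_\gamma$ has eigenvalues $0,\pm i$ on $\mathfrak k$, the nonzero ones with multiplicity $28$. Hence $k_\gamma$ has eigenvalues $\pm i/2$ on $\mathbb C^{16}$, and $2k_\gamma=\exp(\pi k_\gamma)$ there. For a frame, the product of these four exponentials acts trivially on $\mathfrak g$, so it is $\pm1$ on $\mathbb C^{16}$. The sum is therefore nonzero, and $N=0$.

## §3. Surjectivity in the remaining cases

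For $m\le2$, Lemma 1.1 and §2 leave only the cases with $W=W(F_4)$. For $m\ge3$, the classification [Vi, Le, RLYG] leaves the following exceptional gradings satisfying our hypothesis, with $W$ named as in [ST].

| $m$ | $\mathfrak g$ and $W$ |
|---|---|
| 3 | $D_4$: $G_4$; $\ F_4$: $G_5$; $\ E_6$: $G_{25}$; $\ E_7,E_8$: $G_{26}$; $\ E_8$: $G_{32}$ |
| 4 | $E_6,E_7,E_8$: $G_8$; $\ E_8$: $G_{31}$ |
| 5 | $E_8$: $G_{16}$ |
| 6 | $E_6$: $G_{25}$; $\ E_7,E_8$: $G_{26}$; $\ E_8$: $G_{32}$ |

In the last row, $\theta^2$ has the same $\mathfrak c$ and $W$ as $\theta$. By Lemma 1.1(i), only $G_{32}$ needs separate attention there.

We use the standard description of gradings defined by elliptic elements (see [Re]). Suppose that $\theta$ lifts an element $w$ of the Weyl group whose eigenvalues are primitive $m$-th roots of unity. Let $M=T^w$, where $T$ is the corresponding maximal torus of the simply connected group. Then $\mathfrak k$ has a basis $k_\alpha=\sum_j\theta^jY_\alpha$ indexed by the $w$-orbits of roots. The group $M$ acts on $k_\alpha$ by $\alpha|_M$, and
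$$\phi(\mathrm{ad})\,k_\alpha=\phi(\alpha)\,k_\alpha\qquad\text{if }m\mid\deg\phi .$$

For $(\mathfrak g,m)=(D_4,2)$, $(E_6,3)$ and $(E_8,4)$, the algebra $\mathfrak k$ has an ideal $\mathfrak s=\mathfrak{sl}_m$ which is a sum of $m^2-1$ lines with distinct $M$-characters. Each of these characters belongs to exactly $r=\dim\mathfrak c$ vectors $k_{\alpha_1},\dots,k_{\alpha_r}$. The $\alpha_j$ are orthogonal coordinates on $\mathfrak c$, and the stabilizer of the line permutes them transitively up to scalars. So the compression of $\phi(\mathrm{ad})$ to $\mathfrak s$ has eigenvalue $\frac1r\sum_j\phi(\alpha_j)$ on this line. It follows that
$$\text{the eigenvalue algebra }E\text{ for }U=\mathfrak s\text{ contains all invariants of }G(m,1,r).\tag5$$

**The groups $W(F_4)$, $G_{26}$ and $G_8$.** Each involution with $W=W(F_4)$ contains the grading $(D_4,2)$ with the same $\mathfrak c$, and $\mathfrak s$ remains an ideal of $\mathfrak k$. The gradings of order $3$ with $W=G_{26}$ contain $(E_6,3)$ in the same way. In both cases $W$ permutes the lines of $\mathfrak s$ transitively, with stabilizer $G(2,1,4)$ or $G(3,1,3)$ respectively. So $N=0$ by (5) and Lemma 1.3.

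When $W=G_8$, the involution $\theta^2$ has little Weyl group $W(F_4)$. Its subgroup $G_8$ is still transitive on the three lines, with stabilizer $G(4,1,2)$. The eigenvalues in (5) restrict on $\mathfrak c$ to the power sums of this stabilizer. So the same traces give $N=0$.

For the adjoint representation of $F_4$, replace $\operatorname{End}U$ by the $27$-dimensional Jordan algebra $J$. Its zero weight space is spanned by three idempotents $c_i$, which $W$ permutes transitively with stabilizer $W(B_4)$. For $\phi$ of even positive degree, define a covariant $Z\in J$ by $(Z,b)=\operatorname{tr}_J(\phi(x)L_b)$, where $L_b$ is multiplication by $b$. Its $c_1$-coordinate is $\frac12\operatorname{tr}_J\phi(x)-\sum_j\phi(e_j)$, where the $\pm e_j$ are the weights of the Peirce space $J_{23}$. The proof of Lemma 1.3 now gives $N=0$.

**The groups $G_5$ and $G_{16}$.** Here $m=3$ or $5$, $\mathfrak k=\mathfrak{sl}_m\oplus\mathfrak s$ with $\mathfrak s=\mathfrak{sl}_m$, and $V=\mathbb C^m\otimes Q$. The $\mathfrak s$-module $Q$ is $S^2\mathbb C^3$ or $\Lambda^2\mathbb C^5$, of dimension $2m$. The group $M=(\mathbb Z/m)^2$ acts on both standard modules by irreducible projective representations. The group $W$ permutes the $m^2-1$ lines of $\mathfrak s$ transitively, with stabilizer the diagonal group $\mu_m\times\mu_m$.

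The map $\mathfrak c\otimes(\mathbb C^m)^*\to Q$ is an isomorphism. Indeed, its kernel is $M$-stable, so it has the form $\mathfrak c'\otimes(\mathbb C^m)^*$, and then $\mathfrak c'=0$. Thus the covariant $x\mapsto\Lambda^mx\in\Lambda^mQ$ satisfies $\Lambda^mx\wedge\Lambda^my\ne0$ for a basis $x,y$ of $\mathfrak c$.

The module $\Lambda^mQ$ is the sum of two non-isomorphic dual irreducible modules, and both occur in $\operatorname{End}\mathfrak s$. Hence both components of the covariant are nonzero on $\mathfrak c$. They give two independent eigenvalues of degree $m$, which must span $e_1^m,e_2^m$. Their polarizations generate the invariants of $\mu_m\times\mu_m$, so $N=0$.

**Lemma 3.1.** *In cases* (b) *and* (c) *of the Theorem, $N$ contains only shapes $(k^4)$.*

*Proof.* It suffices to find a reflection of order $6$ in case (b), or of order $4$ in case (c), for which every $t\in N$ is an eigenvector. Indeed, no finite primitive reflection group of rank $4$ contains such a reflection [ST]. So this reflection and $W$ generate an infinite group. Since $W$ acts irreducibly on $\mathfrak{sl}(\mathfrak c)$, the Zariski closure of that group contains $SL(\mathfrak c)$. Then $t$ is $SL(\mathfrak c)$-invariant, as required.

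In case (c), $W=G_{31}$ permutes the $15$ lines of $\mathfrak s$ transitively, with stabilizer $G(4,2,4)$. By (5) and Lemma 1.3, the $G(4,1,4)$-average of $t$ is zero. Hence $\operatorname{diag}(i,1,1,1)$ acts on $t$ by $-1$.

In case (b), the characters of $M$ form a symplectic space $\mathbb F_3^4$, on which $W=G_{32}$ acts through $Sp_4(\mathbb F_3)$. Each $a\ne0$ corresponds to one orbit of roots. This orbit gives a vector $\alpha_a\in\mathfrak c^*$, defined up to cube roots of unity, and a Heisenberg matrix $X_a\in\mathfrak{sl}_9$. With $\omega=e^{2\pi i/3}$,
$$X_aX_b=\omega^{\langle a,b\rangle}X_bX_a\in\mathbb C^*X_{a+b},\qquad \phi(\mathrm{ad})=\tfrac19\sum_{a\neq0}\phi(\alpha_a)\,X_a\otimes X_a^{-1}\quad(3\mid\deg\phi).$$
The vectors $\alpha_a,\alpha_b$ are orthogonal exactly when $\langle a,b\rangle=0$ and $b\ne\pm a$. The hyperplanes $\alpha_a^\perp$ are the mirrors.

Let $\kappa(a,b,\dots)$ be the pairing of $t\in N$ with $\phi_1(\alpha_a)\phi_2(\alpha_b)\cdots$, where all degrees are divisible by $3$. This is a $W$-invariant function. It is orthogonal to every product of traces of words containing each of $X_a^{\pm1},X_b^{\pm1},\dots$ once.

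Start from $\operatorname{tr}(X_aX_bX_c)\operatorname{tr}(X_c^{-1}X_b^{-1}X_a^{-1})$. Reordering the factors multiplies it by $\omega^{\pm\langle a,b\rangle}$. Adding the three versions gives a multiple of the indicator function of
$$a+b+c=0,\qquad\langle a,b\rangle=0.\tag6$$
The solutions of (6) are the triples $a=b=c$, on which $\kappa$ vanishes by Vinberg's theorem, and one orbit of orthogonal triples. So $\kappa$ vanishes on the latter too. Since $t$ is invariant under the three corresponding reflections, it vanishes on the mirror spanned by such a triple. Hence it vanishes on all mirrors.

Now take a fourth vector $d$, and conjugate one of $X_a,X_b,X_c$ by $X_d^{\pm1}$. The sum of the six resulting functions is the indicator of (6) times
$$\sum_{h=a,b,c}\bigl(\omega^{\langle d,h\rangle}+\omega^{-\langle d,h\rangle}\bigr).$$
This factor is zero unless $\langle d,a-b\rangle=0$, and it equals $6$ for $d=\pm(a-b)$. In all other nonzero terms the four vectors lie in one mirror. Therefore
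$$\kappa(a,b,c,a-b)+\kappa(a,b,c,b-a)=0 .$$
For an orthogonal triple, $\alpha_a,\alpha_b,\alpha_c,\alpha_{a-b}$ is an orthogonal basis. So only odd multiples of $3$ occur as degrees of $t$ along $\alpha_{a-b}$. The reflection of order $6$ in that direction acts on $t$ by $-1$. ∎

Thus $\psi_3$ is surjective in cases (b) and (c). The gradings of order $3$ with $W=G_{25}$ and $W=G_4$ are the derived centralizers of elements $z\in\mathfrak c$ in case (b), with $W_z=G_{25}$ and $G_4$. So $N=0$ for them, by Lemmas 1.2 and 3.1.

**The group $G_{32}$ with $m=6$.** Here $K$ centralizes an involution $\tau$ of $\mathbb C^9$ with $\tau X_a\tau^{-1}\in\mathbb C^*X_{-a}$. So $\tau$ may be inserted in the words above. Every $\tau X_a$ is conjugate to a multiple of $\tau$, so it has nonzero trace. Hence
$$\operatorname{tr}(X_aX_bX_c)\,\operatorname{tr}(X_a^{-1}X_d\,\tau X_b^{-1}\tau^{-1})\,\operatorname{tr}(\tau X_c^{-1})\,\operatorname{tr}(\tau X_d^{-1})$$
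is nonzero exactly when $a+b+c=0$ and $d=a-b$. Reordering the factors in the first two traces multiplies it by all three powers of $\omega^{\langle a,b\rangle}$. Adding these gives a function supported on a single orbit of orthogonal bases. So $\kappa$ vanishes on such a basis, and $t=0$.

This proves all the surjectivity assertions of the Theorem.

## §4. Non-surjectivity of $\psi_4$

In cases (a), (b), (c) take $t=P$, $\det^3$, $\det^2$, respectively. This polynomial is $W$-invariant and $SL_4$-invariant, of degree $k=4,3,2$ in each of four variables. We must show that $F=\rho(t)\in(S^kV)^{\otimes4}$ is zero.

Fix a Hermitian product invariant under a compact form of $K$. Normalize Casimir eigenvalues as $(\lambda,\lambda+2\varrho)$, where $\varrho$ is the half-sum of the positive roots and roots have square length $2$. The eigenvalue on $V$ is then $c=60$, $20$, $15$, respectively. The following lemma rests on the behaviour of the Casimir operator on commuting vectors, an idea going back to Kostant [Ko].

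**Lemma 4.1.** *If $F\ne0$, then the Casimir operator of each factor $S^kV$ has mean value $\frac35kc$ on $F$.*

*Proof.* Let $\Omega=\sum z_a\otimes z_a$ for an orthonormal basis of $\mathfrak k$. For $x,y\in\mathfrak c$, the tensor $\Omega(x\otimes y)$ is symmetric in $x$ and $y$, because $\operatorname{ad}x$ and $\operatorname{ad}y$ commute.

Let $\Omega_{ij}^{lp}$ be the second order operator that takes one vector from each of the factors $i,j$, applies $\Omega$, and returns the results to the factors $l,p$. Since $F$ lies in the span of $K\cdot S(\mathfrak c^4)$, the vector $\Omega_{ij}^{lp}F$ is symmetric in $i,j$. By $SL_4$-invariance,
$$\langle\Omega_{ij}^{lp}F,F\rangle=A\,(\delta_{il}\delta_{jp}+\delta_{ip}\delta_{jl})\,\|F\|^2$$
for some constant $A$. The total Casimir operator $4kc+\sum_{i,j}\Omega_{ij}^{ij}$ kills $F$, so $4kc+20A=0$. The Casimir operator of one factor has mean $kc+2A=\frac35kc$. ∎

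**Case (b).** The mean is $36$. The constituents of $S^3\Lambda^3\mathbb C^9$ have shapes $(3,1^6)$, $(2^3,1^3)$, $(3,2^2,1^2)$, $(3^3)$, with eigenvalues $36$, $42$, $56$, $72$. Hence $F\in U^{\otimes4}$, where $U$ is the traceless part of $S^2\mathbb C^9\otimes\Lambda^2(\mathbb C^9)^*$. Moreover, $F$ is alternating in the four factors.

The invariants of $U^{\otimes4}$ are spanned by complete contractions. These correspond to directed graphs on four vertices, with two arrows entering and two leaving each vertex, and with no loops or repeated arrows. The missing arrows form either a $4$-cycle or two $2$-cycles.

In the first case the contraction is fixed by that $4$-cycle. In the second it is fixed by a transposition, which produces two signs that cancel. So every contraction is fixed by an odd permutation, and there are no alternating invariants. Thus $F=0$.

**Case (c).** The mean is $18$. The constituents of $S^2V$ are $S^2\mathbb C^4\otimes\mathbb C^{10}$, $\Lambda^2\mathbb C^4\otimes\mathbb C^{120}$ and $S^2\mathbb C^4\otimes\mathbb C^{126}$, with eigenvalues $18$, $26$, $34$. Hence $F\in(S^2\mathbb C^4\otimes\mathbb C^{10})^{\otimes4}$.

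The invariant forms on this space are spanned by products of the unique $SL_4$-invariant with the three pairings for $SO_{10}$. Let $\Gamma:S^2\mathbb C^{16}\to\mathbb C^{10}$ be the usual map, and consider
$$R:\mathfrak c^{\otimes4}\to(\mathbb C^4)^{\otimes4},\qquad R=\bigl(\Gamma(x_1,x_2),\Gamma(x_3,x_4)\bigr).$$
The values of these forms on $\det^2$ depend only on the block $R_0$ of $R$ between the isotypic components of shape $(2,2)$.

The part of $\Gamma(x_1,x_2)$ that is skew in $\mathbb C^4$ is the bracket $[x_1,x_2]=0$. So $R$ is invariant under the transposition $(12)$ acting separately on its source and on its target. Therefore $R_0=r\otimes v_1\otimes v_1$, where $v_1$ is the $(12)$-fixed vector in the two-dimensional representation of $S_4$.

The spinor identity $\sum_{\rm cyc}(\Gamma(s_1,s_2),\Gamma(s_3,s_4))=0$ now gives $r\otimes\sum_{i=1}^3v_i\otimes v_i=0$, where the $v_i$ are the cyclic images of $v_1$. Hence $r=0$, and $F=0$.

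**Case (a).** The mean is $144$. The irreducible $E_8$-modules with smaller eigenvalue have dimensions $1$, $248$, $3875$, $27000$, $30380$, and all occur in $\mathfrak g\otimes\mathfrak g$. The only one with eigenvalue $144$ is $V_{\varpi_2}$, of dimension $147250$.

The harmonic quartics on $\mathfrak h$ form a sum of two irreducible $W$-modules, of dimensions $84$ and $210$ [Fr]. Decompose $P=P'+P''$ accordingly in its first variable. The operator $\sum_\gamma\gamma^4\partial_\gamma^4$ has rank at most $120$, so it kills the second module. Hence $P'$ is a nonzero multiple of $\sum_\gamma\gamma^4\otimes g_\gamma$, where $g_\gamma=P(\gamma,\cdot,\cdot,\cdot)$.

Let $L=SL_2(\alpha)\cdot E_7$. Averaging over $SL_2(\alpha)$, which fixes $g_\alpha$, gives $\rho(P')=\rho(q\otimes g_\alpha)$ for some $q\in(S^4\mathfrak g)^L$.

**Claim.** *Every equivariant map $S^4\mathfrak g\to\mathfrak g\otimes\mathfrak g$, applied to the first factor, kills $F$.*

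Such a map kills $P''$, because the zero weight space of $\mathfrak g\otimes\mathfrak g$ is a sum of $W$-modules of dimensions $64$, $120$ and $120$. It remains to check that $q'\otimes g_\alpha\equiv0$ for all $q'\in(\mathfrak g\otimes\mathfrak g)^L$.

Let $q_1$ be the Casimir tensor of $\mathfrak{sl}_2(\alpha)$. Then $q_1\otimes g_\alpha\equiv0$, since $\hat g=0$ and $\alpha\otimes\alpha$ averages to a multiple of $q_1$. The three-dimensional space $(\mathfrak g\otimes\mathfrak g)^L$ is spanned by $q_1$, $\Omega q_1$ and the Killing form. Each of these is the image of $q_1$ under an equivariant map. This proves the Claim.

By the Claim and Lemma 4.1, the first factor of $F$ lies entirely in the $V_{\varpi_2}$-isotypic component. By the Cartan–Helgason theorem [He, Ch. V], the highest weight of a module with an $L$-fixed vector is a combination of $\varpi_1,\varpi_6,\varpi_7,\varpi_8$. So $V_{\varpi_2}^L=0$, and $\langle F,P'\rangle=0$.

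On the other hand, $P'$ is harmonic. By Lemma 2.4, its projection to the $SL_4$-invariants is $\lambda P$ with $\lambda=\|P'\|^2/\|P\|^2>0$. Since $F$ is $SL_4$-invariant,
$$0=\langle F,P'\rangle=\lambda\langle F,P\rangle=\lambda\|F\|^2 .$$
Thus $F=0$, and the Theorem is proved. ∎
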